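\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\H{\mathcal H}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Removable singularities for continuous solutions of the minimal surface system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that a closed planar set is removable for continuous solutions of the minimal surface system, in codimension at least two, if and only if it is countable. We also show that all sets of zero length are removable for solutions with a given modulus of continuity only when this modulus is Lipschitz.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be open. Given $U:\Omega\to\R^m$, put $X(x)=(x,U(x))$ and $g_{ij}=\partial_iX\cdot\partial_jX$. The graph of $U$ is minimal when $U$ satisfies the \emph{minimal surface system}
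\begin{equation}\label{mss}
\sum_{i,j}\partial_i\left(\sqrt{\det g}\;g^{ij}\,\partial_jX\right)=0 .
\end{equation}
By a \emph{solution} we mean a $C^2$ solution, which is then real analytic. A relatively closed set $E\subset\Omega$ is \emph{removable for continuous solutions} if every continuous $U:\Omega\to\R^m$ which is a solution in $\Omega\setminus E$ is a solution in $\Omega$. For $m=1$ there are many such sets. Bers \cite{B} proved that isolated singularities in the plane are removable, and Nitsche \cite{N} extended this to compact sets of zero length. De Giorgi and Stampacchia \cite{DS} and Simon \cite{S} showed that $\H^{n-1}(E)=0$ is enough in any dimension. These theorems need no assumption on $U$ near $E$.

It is natural to ask what is left of them when $m\geq2$. Some assumption is now necessary, because $U(z)=1/z$ is a solution in $\C\setminus\{0\}$. Boundedness does not suffice either, as one sees from $U(z)=z\sqrt{1+4/|z|^2}$. Thus continuity is the natural hypothesis, and the basic question is whether Nitsche's theorem holds for continuous solutions of the system.

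The known results lie at two extremes. Osserman \cite{O} proved that isolated points, and hence closed countable sets, are removable for continuous solutions in the plane. Harvey and Lawson \cite{HL} gave extension theorems in all dimensions for exceptional sets of codimension two. If $U$ is assumed to be Lipschitz, then it solves (\ref{mss}) weakly across any set with $\H^{n-1}(E)=0$; see Dimler \cite{D}. In the plane it is then analytic (see \cite{LO} for the general theory). We know of no earlier result, in either direction, for continuous solutions and Cantor sets of zero length.

In this paper we determine all the removable sets when $n=2$ and $m\geq2$: they are exactly the countable ones (Theorem \ref{main}). Every Cantor set, however thin and wherever it lies, carries a singularity of a continuous minimal graph in $\R^4$. This includes sets of zero capacity, which are removable even for bounded harmonic functions. It follows that codimension two cannot be improved in any dimension (Corollary \ref{higher}). At the other extreme, Nitsche's theorem fails for every modulus of continuity weaker than Lipschitz, and in particular for every H\"older exponent $\alpha<1$ (Theorem \ref{modulus}).

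In isothermal coordinates the system becomes linear, and a point of the base may open up into a whole boundary circle. We start with such a solution, which is discontinuous at one point, and spread the discontinuity over more and more points of the given set until it disappears. Several of our tools have well known relatives. Harmonic maps onto punctured planes were studied by Hengartner and Schober \cite{HS}. Correcting periods after a Mergelyan approximation is a standard method in the work of Alarc\'on, Forstneri\v c and L\'opez \cite{AFL}. Lemma \ref{finger} is akin to the exposing of boundary points in \cite{FW}, and Lemma \ref{bridge} to the bridge principle \cite{W}. Minimal surfaces with Cantor ends were constructed by Forstneri\v c \cite{F}, but there the Cantor set is produced by the construction. Here it is prescribed, and the surface must remain a graph over its complement.

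We always measure $E$ in the base. Our results say nothing about the parametric extension problem of \cite{HL}, where the exceptional set is measured in $\R^{n+m}$.

\section{Characterization of the removable sets}

We identify $\R^2$ with $\C$. For two paths $\beta_1,\beta_2$, the Fr\'echet distance $d(\beta_1,\beta_2)$ is the infimum of $\sup|\beta_1-\beta_2|$ over increasing reparametrizations. We write $\beta_1\beta_2$ for concatenation and $\beta^{-1}$ for the reversed path. The \emph{flux} of a solution $U$ through a circle with outer normal $(n_1,n_2)$ is
$$\int\sum_{i,j}\sqrt{\det g}\;g^{ij}\,n_i\,\partial_jU\,ds .$$
By (\ref{mss}) it depends only on the homology class of the circle in the domain of $U$. In isothermal coordinates it is the integral of the normal derivative of $U$.

A \emph{configuration} $(\Sigma,h,\Lambda,u)$ consists of the following data.
\begin{enumerate}
\item[(C1)] $\Sigma=\C\setminus(K_1\cup\dots\cup K_N)$, where $N\geq 1$ and the \emph{holes} $K_i$ are disjoint closed Jordan domains with $C^{1,1}$ boundaries $\Gamma_i$. The unit normal pointing into $\Sigma$ is denoted by $\nu$.
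\item[(C2)] $h:\overline\Sigma\to\C$ is continuous, harmonic in $\Sigma$, and equal to a constant $a_i$ on $\Gamma_i$. The \emph{punctures} $a_i$ are distinct. For some $\alpha_1\neq0$ and $\alpha_0\in\C$, the function $h(\zeta)-\alpha_1\zeta-\alpha_0\log|\zeta|$ is bounded near $\infty$.
\item[(C3)] For each $i$, the origin is an interior point of the convex hull of $\partial_\nu h(\Gamma_i)$.
\item[(C4)] $\Lambda$ is a function without zeros in the algebra $\A$ of functions continuous on $\overline\Sigma\cup\{\infty\}$ and holomorphic in its interior. The closed form
$$\vartheta(h,\Lambda)=\Lambda\,h_\zeta\,d\zeta-\overline\Lambda^{\,-1}h_{\bar\zeta}\,d\bar\zeta$$
has no periods, and $u:\overline\Sigma\to\C$ is a primitive of it.
\end{enumerate}
These conditions are invariant under conformal maps between such domains which fix $\infty$, since these maps are $C^1$ diffeomorphisms up to the boundary. By Koebe's theorem we may thus assume, whenever convenient, that all holes are round disks and that $K_1$ is the unit disk. Then $h$ extends harmonically across $\partial\Sigma$.

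We first check that a configuration describes a minimal graph.

\begin{lem}\label{graph}
In any configuration, $h$ is a diffeomorphism of $\Sigma$ onto $\C\setminus\{a_1,\dots,a_N\}$, and $U=u\circ h^{-1}$ is a solution there. On each $\Gamma_i$ we have $\partial_\nu h\neq0$, and $\arg\partial_\nu h$ increases strictly, by a total of $2\pi$, as $\Gamma_i$ is traversed counterclockwise.
\end{lem}
\begin{proof}
For $|v|=1$ let $h_v=\Re(\bar vh)$. The holomorphic form $\partial h_v$ has a double pole at $\infty$ and is purely imaginary along $\partial\Sigma$. It therefore extends to the Schottky double of $\overline\Sigma\cup\{\infty\}$, which has genus $N-1$. The extension has two double poles, and so it has $2N$ zeros. By (C3), $\partial_\nu h_v$ takes both signs on each $\Gamma_i$, which gives at least two zeros on each $\Gamma_i$. Hence there are exactly two on each $\Gamma_i$, they are simple, and there are none in $\Sigma$.

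As $v$ is arbitrary, the Jacobian of $h$ does not vanish in $\Sigma$. It is positive, since it is so near $\infty$. Also $V=\partial_\nu h$ and its counterclockwise derivative $V'$ along $\Gamma_i$ are linearly independent over $\R$. At a small distance $t$ from $\Gamma_i$ the Jacobian equals $t\det(V,V')+O(t^2)$, so $\arg V$ is increasing. Its total increment is $2\pi$ because $\Re(\bar vV)$ has two zeros.

Put $h=a_i$ on $K_i$. We get a proper map of $\C$ of degree one, so every point other than the punctures has exactly one preimage. If $h(\zeta)=a_i$ for some $\zeta\in\Sigma$, then points of $h(\Sigma)$ coming from near $\Gamma_i$ would have a second preimage near $\zeta$. This proves the assertion on $h$.

Finally, $u$ is harmonic and $h_\zeta\overline{h_{\bar\zeta}}+u_\zeta\overline{u_{\bar\zeta}}=0$. Thus $(h,u):\Sigma\to\R^4$ is a conformal harmonic immersion, and its image is minimal.
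\end{proof}

We call $u(\Gamma_i)$ the \emph{cluster set} at $a_i$. It contains all limit values of $U$ at $a_i$. The next lemma will let us correct periods. We write $t\cdot\chi=\sum t_k\chi_k$.

\begin{lem}\label{periods}
Given a configuration, there are $\chi_1,\dots,\chi_{2N}\in\A$ such that the map
$$P:\R^{2N}\to\C^N,\qquad P(t)=\left(\int_{\Gamma_i}\vartheta(h,\Lambda e^{t\cdot\chi})\right)_{i=1}^N,$$
has an invertible differential at $t=0$.
\end{lem}
\begin{proof}
The derivative of the $i$-th period in the direction $\chi\in\A$ is
$$\int_{\Gamma_i}\chi\Lambda h_\zeta\,d\zeta+\overline\chi\,\overline\Lambda^{\,-1}h_{\bar\zeta}\,d\bar\zeta .$$
Suppose that this real linear map $\A\to\C^N$ is not onto. Then there is $c\in\C^N\setminus\{0\}$ such that
$$\sum_i\int_{\Gamma_i}\chi\,\varphi_i\,d\zeta=0,\qquad\text{where}\quad\varphi_i=c_i\Lambda h_\zeta+\overline{c_i}\,\Lambda^{-1}\overline{h_{\bar\zeta}}\in\A,$$
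for all $\chi\in\A$. Indeed, the real part vanishes by the choice of $c$, and we may replace $\chi$ by $i\chi$. Therefore the function
$$G(w)=\frac1{2\pi i}\sum_i\int_{\Gamma_i}\frac{\varphi_i(\zeta)}{\zeta-w}\,d\zeta$$
vanishes inside the holes. If one circle $\Gamma_i$ is replaced by a slightly larger one, the resulting function is holomorphic inside the new circle and vanishes inside $K_i$, so it vanishes identically there. Between the two circles it equals $G+\varphi_i$. Hence $\varphi_i=-G$ in $\Sigma$, for each $i$. At infinity this gives $c_i\alpha_1\Lambda(\infty)=0$. Thus $c=0$, a contradiction.
\end{proof}

We shall combine this with a consequence of Brouwer's theorem:
\begin{itemize}
\item[$(*)$] if $P$ is $C^1$, $P(0)=0$ and $DP(0)$ is invertible, then for each small $r>0$ every continuous map sufficiently close to $P$ on $\{|t|\leq r\}$ has a zero in this ball.
\end{itemize}

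We now describe two operations on configurations. The first leaves $h$ unchanged and makes a boundary curve run out along a given path and back.

\begin{lem}\label{finger}
Let $(\Sigma,h,\Lambda,u)$ be a configuration, $\zeta_0\in\Gamma_1$, and $\beta:[0,1]\to\C$ a path with $\beta(0)=u(\zeta_0)$. Let $L\subset\overline\Sigma\setminus\{\zeta_0\}$ be compact and $\eps>0$. Then there are an arc $I\subset\Gamma_1$ around $\zeta_0$, of length less than $\eps$, and a configuration $(\Sigma,h,\Lambda',u')$ such that
$$|u'-u|<\eps\ \text{ on }L\cup(\partial\Sigma\setminus I),\qquad d(u'|_I,\beta\beta^{-1})<\eps .$$
\end{lem}
\begin{proof}
Let $K_1$ be the unit disk and $\zeta_0=1$. By Lemma \ref{graph}, the number $c=u_\zeta(1)=\Lambda(1)h_\zeta(1)$ is not zero. Approximate $\beta$ uniformly by a $C^1$ path with the same initial point, nonvanishing velocity, and initial velocity $-c$. Then approximate a logarithm of the velocity by a polynomial. We obtain a polynomial $R$ with $R(0)=0$ such that the entire function
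$$\widetilde\beta(w)=u(1)-c\int_0^we^{R(s)}\,ds$$
satisfies $|\widetilde\beta-\beta|<\eps/2$ on $[0,1]$.

For small $\delta>0$ set $r=1-e^{-1/\delta}$ and, on $|\zeta|\geq1$,
$$w(\zeta)=-\delta\log\Big(1-\frac r\zeta\Big),\qquad \mu(\zeta)=\Big(1+\frac{\delta}{1-r/\zeta}\Big)e^{R(w)}=\Big(1-\frac{\zeta^2}{r}\,\frac{dw}{d\zeta}\Big)e^{R(w)} .$$
Since $\Re(1-r/\zeta)>0$, the values of $w$ lie within $O(\delta)$ of $[0,1]$, and $|\mu|$ is bounded below independently of $\delta$. As $\delta\to0$ we have $w\to0$ and $\mu\to1$, uniformly outside any neighbourhood of $1$. We compute periods on fixed cycles inside $\Sigma$. By Lemma \ref{periods} and $(*)$ there are $t=t(\delta)\to0$ such that $\Lambda'=\Lambda\mu e^{t\cdot\chi}$ satisfies (C4). Let $u'$ be the primitive which agrees with $u$ at a fixed point of $\Sigma$. Then $u'\to u$ uniformly on compact subsets of $\overline\Sigma\setminus\{1\}$.

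Let $I=\{e^{i\theta}:|\theta|\leq\rho\}$. Along $I$ we have, with bounds independent of $\delta$ and $\rho$,
$$du'=-\frac{\zeta^2}{r}\,u_\zeta\,e^{t\cdot\chi}\,e^{R(w)}\,dw+O(1)|d\zeta|,\qquad
\int_I|dw|\leq\delta\int_{-\pi}^{\pi}\frac{d\theta}{|e^{i\theta}-r|}=O(1).$$
Here the lower bound for $|\mu|$ controls the antiholomorphic part of $du'$. Integrating from $e^{-i\rho}$ and using the continuity of $u$ and $u_\zeta$ at $1$, we find
$$\lim_{\rho\to0}\ \limsup_{\delta\to0}\ \sup_I|u'-\widetilde\beta(w)|=0 .$$
On $I$ we have $\Im w=O(\delta)$, while $\Re w$ increases from $o(1)$ to $w(1)=1$ and then decreases to $o(1)$. It remains to choose first $\rho$ and then $\delta$ small.
\end{proof}

The second operation splits a puncture in two. Fix a unit vector $e$. We call a point of $\Gamma_1$ \emph{upper} if $\Im(\bar e\,\partial_\nu h)>0$ there, and \emph{lower} if $\Im(\bar e\,\partial_\nu h)<0$. By Lemma \ref{graph}, the upper and the lower points form two open arcs with the same endpoints.

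\begin{lem}\label{bridge}
Let $(\Sigma,h,\Lambda,u)$ be a configuration, and let $b_k\to a_1$ be a sequence with $b_k\neq a_1$ and $(b_k-a_1)/|b_k-a_1|\to e$. Let $p\in\Gamma_1$ be upper and $q\in\Gamma_1$ lower. Denote by $I$ the counterclockwise open arc from $q$ to $p$, and by $J$ the complementary open arc. Let $L\subset\overline\Sigma\setminus\{p,q\}$ be compact and $\eps>0$. Then for all large $k$ there is a configuration $(\Sigma',h',\Lambda',u')$ in which $K_1$ is replaced by two holes $K',K''\subset K_1$, with punctures $b_k$ and $a_1$ respectively, the other holes and punctures are unchanged, and
\begin{enumerate}
\item $L\cap I\subset\partial K'\cap\Gamma_1\subset I$ and $L\cap J\subset\partial K''\cap\Gamma_1\subset J$;
\item $|h'-h|+|\nabla h'-\nabla h|<\eps$ on $L$, and $|u'-u|<\eps$ on $L\cup\partial\Sigma$;
\item $u'(\partial\Sigma'\setminus\partial\Sigma)$ lies within $\eps$ of the segment $[u(q),u(p)]$.
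\end{enumerate}
\end{lem}
\begin{proof}
Let $K_1$ be the unit disk, and let $\gamma$ be the chord from $q$ to $p$. Denote by $\ell$ its length, by $\tau$ its unit tangent, and by $\xi$ its unit normal pointing towards $I$. Put $\delta=|b_k-a_1|$. Remove from $K_1$ the open strip of width $\delta$ centred on $\gamma$, and replace each of the two remaining pieces by the union of the closed disks of radius $\delta$ which it contains. This rounds off the corners and gives convex $C^{1,1}$ domains $K'$, on the side of $I$, and $K''$. Let $\Sigma'\supset\Sigma$ be the resulting domain. Let $h'$ be the harmonic function on $\Sigma'$ with the required boundary values such that $h'-h$ is bounded near $\infty$. Below, $C$ does not depend on $k$.

\smallskip
\emph{Estimates for $h'$.} Extend $h$ by $a_1$ on $K_1$. In $\Sigma'$, the Laplacian of $h$ is a measure with bounded linear density on $\Gamma_1\cap\Sigma'$, which consists of two arcs of length at most $C\delta$. Every point $w$ of these arcs is within $C\delta$ of a disk of radius $\delta$ contained in $K''$. By comparison with the exterior of that disk, the Green function of $\Sigma'\cup\{\infty\}$ with pole $w$ is at most $C+\log^+(\delta/|\zeta-w|)$. Since $|h'-h|\leq\delta$ on $\partial\Sigma'$, we get
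$$|h'-h|\leq C\delta\qquad\text{on }\overline{\Sigma'} .$$
This has three consequences.
\begin{enumerate}
\item[(a)] $h'\to h$ in $C^1$ on compact subsets of $\overline\Sigma\setminus\{p,q\}$. Indeed, $h'-h$ is locally constant on $\partial\Sigma\cap\partial\Sigma'$, so we may reflect.
\item[(b)] $|\nabla h'|\leq C$ on $\overline{\Sigma'}$. At distance at least $\delta$ from $K_1$ this follows from the gradient estimate for $h'-h$. Within $3\delta$ of $K_1$ we have $|h'-a_1|\leq C\delta$. After a dilation by $1/\delta$, the two boundary curves have curvature at most $1$ and are at distance $1$ from each other, and $(h'-a_1)/\delta$ is bounded and is constant on each of them. So the usual gradient estimate up to the boundary applies.
\item[(c)] In the closed channel between $K'$ and $K''$, away from $p$ and $q$, we have $dh'\to e\,\Re(\bar\xi\,d\zeta)$ uniformly. This follows from the same dilation, because a bounded harmonic function in a strip which is constant on each side is affine.
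\end{enumerate}
By Lemma \ref{graph}, $\partial_\nu h$ takes on $I$ all directions close to $e$. By (c), $\partial_\nu h'$ tends to $-e$ at the middle of the straight side of $K'$. Together with (a), this gives (C3) for $K'$ when $k$ is large. For $K''$ we argue in the same way, with $J$ in place of $I$ and $-e$ in place of $e$. For the other holes (C3) follows from (a). Thus (C1)--(C3) hold.

\smallskip
\emph{Extension of $\Lambda$ to the chord.} In view of (c), for a function $\Lambda$ on $\gamma$ we define
$$\vartheta(h,\Lambda)=\kappa\,\big(\Lambda+\overline\Lambda^{\,-1}\big)\,ds\quad\text{on }\gamma,\qquad\kappa=\tfrac12\,e\,\bar\xi\,\tau,$$
where $s\in[0,\ell]$ is arc length. Since $\xi\bar\tau=-\bar\xi\tau$, this is the limit of $\vartheta(h',\Lambda)$ along $\gamma$. The map $\lambda\mapsto\kappa(\lambda+1/\bar\lambda)$ is a diffeomorphism of $\{|\lambda|>1\}$ onto itself. We can therefore choose $\Lambda$ on $\gamma$ so that $\vartheta=v\,ds$, where
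$$v(s)=v_0+(|v_0|+3)\,e^{2\pi ijs/\ell},\qquad v_0=\frac{u(p)-u(q)}{\ell}.$$
If the integer $j$ is large, the path $u(q)+\int_0^sv$ stays within $\eps/4$ of $[u(q),u(p)]$, and it ends at $u(p)$. Now modify $\Lambda$ on two very short end intervals, along fixed paths in $\C\setminus\{0\}$, so that it takes the given values at $q$ and $p$. This changes the integral by an arbitrarily small amount. We cancel the change at the endpoint by adding to $v$ a small bump supported in the middle third of $\gamma$.

Now $\Lambda$ is continuous and has no zeros on $S=\overline\Sigma\cup\gamma\cup\{\infty\}$. The form $\vartheta(h,\Lambda)$ has a primitive $u$ on $\overline\Sigma\cup\gamma$ extending the old one, and $u(\gamma)$ lies within $\eps/2$ of $[u(q),u(p)]$.

\smallskip
\emph{Periods.} The cycles $\Gamma_1,\dots,\Gamma_N$ and $\gamma\cup I$ form a basis of the homology of $\overline{\Sigma'}$. Extend the functions $\chi_1,\dots,\chi_{2N}$ of Lemma \ref{periods} continuously to $\gamma$. Add the two functions $\varphi$ and $i\varphi$, where $\varphi\geq0$ is a bump supported in a short interval around the midpoint of $\gamma$. These two do not affect the first $N$ periods. They move the last one in independent directions, since $|\Lambda|>1$ there. So the map $P$ which sends $t\in\R^{2N+2}$ to the $N+1$ periods of $\vartheta(h,\Lambda e^{t\cdot\chi})$ satisfies the hypotheses of $(*)$.

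The complement of $S$ has finitely many components. By Mergelyan's theorem, $\Lambda$ and the $\chi_l$ can be approximated uniformly on $S$ by rational functions $\widetilde\Lambda$ and $\widetilde\chi_l$ with poles off $S$. Fix such approximations. For large $k$ they are holomorphic near $\overline{\Sigma'}$, and $\widetilde\Lambda$ has no zeros there. By (a), (b) and (c), the periods of $\vartheta(h',\widetilde\Lambda e^{t\cdot\widetilde\chi})$ converge to those of $\vartheta(h,\widetilde\Lambda e^{t\cdot\widetilde\chi})$ as $k\to\infty$, uniformly for $|t|\leq1$. Hence, if the approximation is good enough and $k$ is large, $(*)$ gives a value of $t$, as small as we please, for which $\Lambda'=\widetilde\Lambda e^{t\cdot\widetilde\chi}$ satisfies (C4).

Let $u'$ be the primitive which agrees with $u$ at a fixed point of $\Sigma$. By (a), (b) and (c) again, $u'$ is as close to $u$ as we wish on $L\cup\partial\Sigma\cup\gamma$. Each point of $\partial\Sigma'\setminus\partial\Sigma$ is joined to $\gamma$ by a path in $\overline{\Sigma'}$ of length at most $C\delta$, and $du'$ is bounded there independently of $k$. This proves the three assertions.
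\end{proof}

A bridge must join an upper point to a lower one, and the direction $e$ is dictated by the set in which the punctures lie. For this reason we first use Lemma \ref{finger} to make the upper and lower arcs trace almost the same path.

\begin{lem}\label{splitting}
Let $F\subset\C$ be a perfect compact set, and let $U$ come from a configuration with punctures $a_i\in F$. Let $L$ be a compact set containing no puncture, and $\eps>0$. Then there is a configuration with punctures in $F\setminus L$ whose solution $U'$ has the following properties.
\begin{enumerate}
\item $\|U'-U\|_{C^2(L)}<\eps$.
\item All cluster sets of $U'$ have diameter less than $\eps$.
\item For each puncture $a'$ of $U'$ there is $i$ such that $|a'-a_i|<\eps$ and the cluster set of $U'$ at $a'$ lies within $\eps$ of the convex hull of the cluster set of $U$ at $a_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemmas \ref{finger} and \ref{bridge} change $u$ as little as we wish on the other boundary curves. They also change $U$ as little as we wish in $C^2(L)$, because the harmonic maps $h$ and $u$ are approximated uniformly near $h^{-1}(L)$, and the new $h$ is injective. We shall apply them finitely many times, with errors whose sum is as small as needed. It is therefore enough to treat one hole, say $K_1$. Let $Q$ be the convex hull of $u(\Gamma_1)$, and fix $\eta>0$ much smaller than $\eps$. Since $F$ is perfect, there are $b_k\in F\setminus\{a_1\}$ tending to $a_1$ with a limiting direction $e$.

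Let $A^+,A^-:[0,1]\to Q$ be the restrictions of $u$ to the closed upper and lower arcs. Both are parametrized starting from the point where $\partial_\nu h$ has direction $e$. They have the same endpoints, so the homotopy
$$H(s,t)=(1-t)A^+(s)+tA^-(s)$$
is constant on each vertical side of $[0,1]^2$. Divide the square by a grid so fine that the image of each cell has diameter less than $\eta$. Let $P^+$ be the edge path along the bottom side, and $P^-$ the edge path with the same endpoints along the other three sides. Then $d(A^\pm,H\circ P^\pm)=0$.

The fundamental group of the grid is generated by the loops $\sigma c\,\sigma^{-1}$, where $\sigma$ is an edge path and $c$ is the boundary of a cell. So $P^+(P^-)^{-1}$ is homotopic in the grid to a product $W$ of such loops and their inverses. Let $W_0$ be obtained from $W$ by deleting all the cell boundaries $c^{\pm1}$. It is null homotopic in the grid. Put
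$$Z^+=P^+(P^-)^{-1}\,W^{-1}\,W\,P^-,\qquad Z^-=P^+(P^-)^{-1}\,W^{-1}\,W_0\,P^- .$$
Clearly $d(H\circ Z^+,H\circ Z^-)\leq\eta$. The path $Z^+$ is $P^+$ followed by a null homotopic loop, and $Z^-$ is $P^-$ preceded by a null homotopic loop. In a graph, a null homotopic loop arises from the constant one by finitely many insertions of an edge followed by its reverse. Hence $Z^\pm$ arises from $P^\pm$ by such insertions.

Each insertion can be imitated by Lemma \ref{finger}. Indeed, suppose that $u$ on one of the two arcs is at Fr\'echet distance less than $\eta$ from $H\circ P$, and that $\sigma\sigma^{-1}$ is to be inserted at a vertex of $P$. Let $\zeta_0$ be the corresponding point of the arc. As the inequality is strict, we may take it in the open arc. Apply Lemma \ref{finger} to the translate of $H\circ\sigma$ which starts at $u(\zeta_0)$. If the error is small enough, the distance to the image of the new edge path is again less than $\eta$, and the analogous inequality for the other arc is preserved. Since $h$ does not change, neither do the two arcs. After finitely many steps, the new boundary paths satisfy $d(A^\pm,H\circ Z^\pm)<\eta$. Thus they lie within $\eta$ of $Q$, and after a reparametrization
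$$|A^+(s)-A^-(s)|<3\eta\qquad(0\leq s\leq1).$$

Choose $0=s_0<s_1<\dots<s_{M+1}=1$ so that all the sets
$$T_j=A^+([s_j,s_{j+1}])\cup A^-([s_j,s_{j+1}])$$
have diameter less than $5\eta$. For $1\leq j\leq M$, let $p_j$ and $q_j$ be the upper and lower points with parameter $s_j$. Apply Lemma \ref{bridge} to $p_1,q_1$. The hole $K''$ keeps the puncture $a_1$. If the error is small, its boundary contains $p_j$ and $q_j$ for $j\geq2$, in the same cyclic order, and they are still upper and lower. So we may apply Lemma \ref{bridge} to this hole and to $p_2,q_2$, with the same sequence $b_k$, and so on.

In the end $K_1$ is replaced by $M+1$ holes, whose punctures lie in $F$ and are as close to $a_1$ as we wish. Number them from $0$ to $M$. The boundary of the $j$-th one consists of parts of the two arcs with parameters in $[s_j,s_{j+1}]$ and of sides of the adjacent bridges. By Lemma \ref{bridge} we can arrange that its image lies within $\eta$ of the convex hull of $T_j$. This image has diameter less than $7\eta$ and lies within $2\eta$ of $Q$, which completes the proof.
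\end{proof}

\begin{theo}\label{main}
Let $m\geq2$, let $\Omega\subset\R^2$ be open, and let $E\subset\Omega$ be relatively closed. Then $E$ is removable for continuous solutions $U:\Omega\to\R^m$ if and only if it is countable.

Moreover, for every nonempty perfect compact set $F\subset\R^2$ there is a continuous map $U:\R^2\to\R^2$ which is a solution in $\R^2\setminus F$ and has nonzero flux through every circle surrounding $F$.
\end{theo}
\begin{proof}
We begin with the last assertion. Take $a\in F$, let $\Sigma=\{|\zeta|>1\}$, and set
$$h(\zeta)=a+\zeta-\frac1{\bar\zeta}+\log|\zeta|,\qquad\Lambda(\zeta)=e^{-1/\zeta}.$$
On the unit circle $h=a$ and $\partial_\nu h=2\zeta+1$, so (C3) holds. Near infinity,
$$\vartheta(h,\Lambda)=d\big(\zeta-\log|\zeta|\big)+O(|\zeta|^{-2})|d\zeta| .$$
Hence the period vanishes and we have a configuration. Its solution $U_0$ has flux $-2\pi$ around $a$.

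Let $L_0\subset L_1\subset\dots$ be compact subsets of $\C\setminus F$ whose interiors cover $\C\setminus F$, with $L_0$ containing a circle that surrounds $F$. Let $\eps_j=2^{-j}\eps_0$. We construct inductively solutions $U_j$ which come from configurations with punctures in $F$.

Given $U_j$, let $D_j$ be the largest diameter of its cluster sets. Choose disjoint closed disks $B_i$, centred at its punctures $a_i$, such that $U_j(B_i\setminus\{a_i\})$ lies within $\eps_j$ of the convex hull $Q_i$ of the cluster set at $a_i$. Apply Lemma \ref{splitting} with
$$L=L_j\cup\bigcup_i\partial B_i\cup\Big(\{|x|\leq j\}\setminus\bigcup_i\operatorname{int}B_i\Big)$$
and with $\eps\leq\eps_j$ smaller than all the radii. This gives $U_{j+1}$, with $D_{j+1}<\eps_j$ and
\begin{equation}\label{c2}
\|U_{j+1}-U_j\|_{C^2(L)}<\eps_j .
\end{equation}
The values of $U_{j+1}$ on $\partial B_i$, and its cluster sets at the punctures in $B_i$, lie within $2\eps_j$ of $Q_i$. Its components are harmonic in isothermal coordinates. By the maximum principle, all its values in $B_i$ lie within $2\eps_j$ of $Q_i$. Hence, away from the punctures of the two maps,
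$$|U_{j+1}-U_j|\leq D_j+3\eps_j\leq5\eps_j\qquad\text{on }\{|x|\leq j\},\quad j\geq1 .$$

So $U_j$ converges to a limit $U$ outside the countable set of all punctures, uniformly on bounded sets. The oscillation of $U_j$ at any point of $\C$ is at most $D_j$, and $D_j\to0$. Therefore the oscillation of $U$ is zero at every point, and $U$ extends continuously to $\C$. By (\ref{c2}) the convergence holds in $C^2_{loc}(\C\setminus F)$, so $U$ is a solution there. If $\eps_0$ is small, its flux through the circle in $L_0$ is close to $-2\pi$. This proves the last assertion.

If $E$ is uncountable, then some closed disk in $\Omega$ meets it in an uncountable set, which contains a nonempty perfect compact set $F$. The map $U$ just constructed is a solution in $\Omega\setminus E$. It is not a solution in $\Omega$, since its flux through the boundary of a slightly larger disk is not zero. For $m>2$ we add zero components.

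The converse is Osserman's theorem \cite{O}, and we recall the argument. Let $U$ be continuous near $0$ and a solution off $0$. Its graph over a small punctured disk has a conformal harmonic parametrization $X$ by $\{r<|\zeta|<1\}$, for some $r\geq0$, with $X\to(0,U(0))$ as $|\zeta|\to r$. Suppose that $r>0$. Then $X$ extends by reflection and is constant on $|\zeta|=r$. By conformality $X_\zeta=0$ on this circle, so $X$ is constant, which is absurd. Hence $r=0$, and $X$ is harmonic in the disk. Its first two components form a harmonic homeomorphism, which is a diffeomorphism by Lewy's theorem \cite{L}. So $U$ is analytic at $0$.

Finally, let $E$ be countable. The points near which $U$ is not a solution form a relatively closed countable set without isolated points. By Baire's theorem this set is empty.
\end{proof}

Because of the flux, these examples are not weak solutions of (\ref{mss}) across $F$ either. They also settle the question of size in higher dimensions.

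\begin{coro}\label{higher}
Let $n,m\geq2$, and let $\phi$ be a Hausdorff gauge function with $\liminf_{t\to0}\phi(t)/t^{n-2}=0$. Then there is a closed set $E\subset\R^n$ with $\H^\phi(E)=0$ which is not removable for continuous solutions $U:\R^n\to\R^m$. In particular, there are nonremovable sets of Hausdorff dimension $n-2$.
\end{coro}
\begin{proof}
Take a Cantor set $F\subset\R^2$ which, for each $k$, is covered by $2^k$ sets of diameter at most $r_k/2$, where $r_k\to0$ and $2^kr_k^{2-n}\phi(r_k)\to0$. Then $E=F\times\R^{n-2}$ has $\H^\phi(E)=0$. Regard the map of Theorem \ref{main} as a function of $n$ variables.
\end{proof}

One may still hope that Nitsche's theorem can be saved by prescribing the modulus of continuity. This is not the case. The example below is built from a singular inner function with a very smooth measure. Such functions were used as derivatives of conformal maps by Duren, Shapiro and Shields \cite{DSS}.

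\begin{theo}\label{modulus}
Let $m\geq2$, and let $\omega$ be a continuous, concave and increasing function with $\omega(0)=0$. Consider maps from planar domains to $\R^m$ which locally satisfy $|U(x)-U(y)|\leq C\,\omega(|x-y|)$. All closed sets of zero length are removable for solutions in this class if and only if $\omega(t)=O(t)$ as $t\to0$.
\end{theo}
\begin{proof}
The sufficiency is known \cite{D,LO}. If $U$ is Lipschitz, the vector fields in (\ref{mss}) are bounded. If $\H^1(E)=0$, each compact part of $E$ has cutoff functions with arbitrarily small support and with gradient arbitrarily small in $L^1$. So (\ref{mss}) holds weakly across $E$. The measurable Riemann mapping theorem gives quasiconformal isothermal coordinates for $g$, in which $X$ is harmonic by Weyl's lemma. Lewy's theorem then shows, as above, that $U$ is analytic.

Suppose now that $\omega(t)\neq O(t)$. Then the right derivative $\omega'$ is nonincreasing and tends to $\infty$ at $0$. Given integers $n_1<n_2<\dots$, let $\sigma$ be the distribution of the random number in $[0,1]$ whose binary digits are $0$ at the places $n_k$ and are independent fair bits elsewhere. Its support $E_0$ has zero length. An interval of length $r\geq2^{-n_{k+1}}$ has $\sigma$-measure at most $C2^kr$, with $C$ absolute. Hence
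$$\int\frac{y\,d\sigma(t)}{(t-x)^2+y^2}\leq C'\,2^k\qquad\text{for }y\geq2^{-n_{k+1}},$$
with $C'$ absolute. Choose the $n_k$ so that $\log\omega'(2^{-n_k})\geq C'2^k$. Then the function
$$f(z)=\exp\left(i\int\frac{d\sigma(t)}{t-z}\right),\qquad z=x+iy\in\C\setminus E_0,$$
is holomorphic, satisfies $\overline{f(\bar z)}=1/f(z)$, and obeys $|f(z)|^{\pm1}\leq\omega'(|y|)$ for small $y\neq0$.

Let $u$ be a primitive of $f(z)\,dz+f(\bar z)\,d\bar z$ in the upper half-plane. We can join two nearby points at distance $t$ by going up a distance $t$, across, and down. This gives
$$|u(z)-u(z')|\leq C\int_0^t\omega'(y)\,dy+Ct\,\omega'(t)\leq2C\,\omega(t).$$
Extend $u$ continuously to $\C$ by $u(\bar z)=u(z)$. The form is invariant under conjugation, so $u$ is a primitive of it in all of $\C\setminus E_0$. There $u$ is harmonic and $u_z\overline{u_{\bar z}}=1$.

The linear map $h(z)=2z-\bar z/2$ is invertible and has $h_z\overline{h_{\bar z}}=-1$. Thus $(h,u)$ is a conformal harmonic immersion off $E_0$. So $U=u\circ h^{-1}$ is a solution outside the set $h(E_0)$, which has zero length, and $U$ has the required modulus of continuity. If $U$ were a solution in the whole plane, then $f=u_z$ would be locally bounded. But $\sigma$ is singular, so its Poisson integral is unbounded, and $f$ is unbounded near $E_0$.
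\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL} A. Alarc\'on, F. Forstneri\v c, F. J. L\'opez, \emph{Minimal surfaces from a complex analytic viewpoint}, Springer, 2021.

\bibitem{B} L. Bers, Isolated singularities of minimal surfaces, \emph{Ann. of Math.} 53 (1951), 364--386.

\bibitem{DS} E. De Giorgi, G. Stampacchia, Sulle singolarit\`a eliminabili delle ipersuperficie minimali, \emph{Atti Accad. Naz. Lincei Rend.} 38 (1965), 352--357.

\bibitem{D} B. Dimler, Partial regularity for Lipschitz solutions to the minimal surface system, arXiv:2306.12586.

\bibitem{DSS} P. L. Duren, H. S. Shapiro, A. L. Shields, Singular measures and domains not of Smirnov type, \emph{Duke Math. J.} 33 (1966), 247--254.

\bibitem{F} F. Forstneri\v c, The Calabi--Yau problem for minimal surfaces with Cantor ends, arXiv:2202.07601.

\bibitem{FW} F. Forstneri\v c, E. F. Wold, Bordered Riemann surfaces in $\C^2$, \emph{J. Math. Pures Appl.} 91 (2009), 100--114.

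\bibitem{HL} R. Harvey, H. B. Lawson, Extending minimal varieties, \emph{Invent. Math.} 28 (1975), 209--226.

\bibitem{HS} W. Hengartner, G. Schober, Univalent harmonic exterior and ring mappings, \emph{J. Math. Anal. Appl.} 156 (1991), 154--171.

\bibitem{LO} H. B. Lawson, R. Osserman, Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system, \emph{Acta Math.} 139 (1977), 1--17.

\bibitem{L} H. Lewy, On the non-vanishing of the Jacobian in certain one-to-one mappings, \emph{Bull. Amer. Math. Soc.} 42 (1936), 689--692.

\bibitem{N} J. C. C. Nitsche, On new results in the theory of minimal surfaces, \emph{Bull. Amer. Math. Soc.} 71 (1965), 195--270.

\bibitem{O} R. Osserman, On Bers' theorem on isolated singularities, \emph{Indiana Univ. Math. J.} 23 (1973), 337--342.

\bibitem{S} L. Simon, On a theorem of de Giorgi and Stampacchia, \emph{Math. Z.} 155 (1977), 199--204.

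\bibitem{W} B. White, The bridge principle for stable minimal surfaces, \emph{Calc. Var. Partial Differential Equations} 2 (1994), 405--425.

\end{thebibliography}

\end{document}
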